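# A short proof of Ramsey transfer to semi-retracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartošová and Scow proved that Ramsey degrees for embeddings do not increase on passing from a structure to a locally finite semi-retract. We give a direct proof, for arbitrary signatures and cardinalities, that uses each semi-retraction axiom once and then takes a finite subcover. The same proof gives their transfer theorems for copies, rigid and relational, under a single weaker hypothesis. We also show that a nonconstructive step is unavoidable: the theorem is not provable in ZF + DC.

## 1. The theorem

Signatures and cardinalities are arbitrary. We write $A\le\mathcal M$ for "substructure" and $\langle S\rangle$ for the substructure generated by $S$. A structure is *locally finite* if its finitely generated substructures are finite. Composition is written by juxtaposition, and restrictions of maps are left implicit.

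For finite tuples in one structure, $\bar x\sim\bar y$ means that they have the same quantifier-free type. Equivalently,

$$\bar x\mapsto\bar y\ \text{ extends to an isomorphism }\ \langle\bar x\rangle\to\langle\bar y\rangle. \tag{$*$}$$

The isomorphism sends $t(\bar x)$ to $t(\bar y)$ for each term $t$.

A structure $\mathcal A$ is a *semi-retract* of $\mathcal B$ via maps $g:\mathcal A\to\mathcal B$ and $f:\mathcal B\to\mathcal A$ if the following hold for all finite tuples in the relevant domain:

- **(S1)** $\bar x\sim\bar y$ implies $g\bar x\sim g\bar y$;
- **(S2)** $\bar x\sim\bar y$ implies $f\bar x\sim f\bar y$;
- **(S3)** $fg\bar x\sim\bar x$.

The two signatures may differ. The definition in [Sc, BS] also requires both maps to be injective, which our proof does not use.

The arrow $C\xrightarrow{e}(B)^A_{r,d}$ means that for every $r$-colouring of $\operatorname{Emb}(A,C)$ there is $h\in\operatorname{Emb}(B,C)$ such that $\{hj:j\in\operatorname{Emb}(A,B)\}$ receives at most $d$ colours. The usual arrow for copies, $C\to(B)^A_{r,d}$, is the same statement restricted to colourings in which the colour of an embedding depends only on its image.

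For finitely generated $A\le\mathcal M$, the *Ramsey degree for embeddings* $d_e(A,\operatorname{age}\mathcal M)$ is the least $d$ with the following property: for every finitely generated $B\le\mathcal M$ and every finite $r$, some finitely generated $C\le\mathcal M$ satisfies $C\xrightarrow{e}(B)^A_{r,d}$. It is $\infty$ if there is no such $d$. The degree for copies, $d(A,\operatorname{age}\mathcal M)$, is defined likewise. The *Ramsey property* says that all degrees for copies equal $1$.

**Theorem 1** (Bartošová–Scow [BS]). *Let $\mathcal A$ be a locally finite semi-retract of $\mathcal B$ via $(g,f)$. Let $A\le\mathcal A$ be finite, and put $A'=\langle g(A)\rangle$.*

*(a) We have $d_e(A,\operatorname{age}\mathcal A)\le d_e(A',\operatorname{age}\mathcal B)$.*

*(b) If all finitely generated substructures of $\mathcal B$ are rigid, or if both signatures are relational, then $d(A,\operatorname{age}\mathcal A)\le d(A',\operatorname{age}\mathcal B)$. In these cases the Ramsey property passes from $\mathcal B$ to $\mathcal A$.*

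Part (a) is the main transfer theorem of [BS], Theorem 5.1 there. Part (b) comprises Corollaries 5.3 and 5.5 and Theorem 5.9. Note that $\mathcal B$ need not be locally finite, so $A'$ and its Ramsey witnesses may be infinite.

### Previous proofs

Scow [Sc] transferred the Ramsey property between locally finite ordered structures, using generalized indiscernibles.

Bartošová and Scow prove (a) by transporting partial embeddings between the two infinite structures. A separate compactness lemma takes them back to the age. They prove the relational case of (b) by another argument.

When $\mathcal B$ is also locally finite, there is a second route. A semi-retraction then gives a pre-adjunction between the ages [BS, Theorem 6.4], and pre-adjunctions transfer Ramsey statements by work of Mašulović [M]; see also [DM]. This route does not cover the full theorem. We know of no proof at full strength other than the one in [BS].

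### What is new

We prove all of Theorem 1 by one argument, with no intermediate lemmas. The only external result it uses is that a product of finite discrete spaces is compact. The argument gives the following sharper statement.

**Theorem 2.** *Assume (S1)–(S3). Let $A,B\le\mathcal A$ be finite, put $A'=\langle g(A)\rangle$ and $B'=\langle g(B)\rangle$, and let $C\le\mathcal B$ be any substructure.*

*(a) If $C\xrightarrow{e}(B')^{A'}_{r,d}$, then $D\xrightarrow{e}(B)^A_{r,d}$ for some $D\le\mathcal A$ generated by a finite subset of $f(C)$.*

*(b) The same implication holds for copies, provided that every automorphism of $A'$ maps the set $g(A)$ onto itself.*

Theorem 1 follows at once. Given $B$ and $r$, local finiteness makes $B$ finite, so $B'$ is finitely generated. If $A'$ has degree $d$, there is a witness $C$ for $B'$ and $r$, and Theorem 2 gives the required $D$. The proviso in (b) holds if $A'$ is rigid. It also holds if $\mathcal B$ is relational, since then $A'=g(A)$.

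## 2. The proof

*Proof of Theorem 2.* (a) Let $\bar a$ and $\bar b$ list all the elements of $A$ and $B$. Let $c$ be an $r$-colouring of the set of **all maps** $A\to\mathcal A$. Give each $e\in\operatorname{Emb}(A',C)$ the colour $c(feg)$. Take $h\in\operatorname{Emb}(B',C)$ such that $h\operatorname{Emb}(A',B')$ receives at most $d$ colours, and put

$$k=fhg:B\to f(C).$$

1. *The map $k$ is an embedding into $\mathcal A$.* We have $hg\bar b\sim g\bar b$, so $k\bar b\sim fg\bar b\sim\bar b$ by (S2) and (S3).

2. *The colouring $c$ takes at most $d$ values on $k\operatorname{Emb}(A,B)$.* For $j\in\operatorname{Emb}(A,B)$, (S1) gives $gj\bar a\sim g\bar a$. By $(*)$, $gj=j'g$ on $A$ for some $j'\in\operatorname{Emb}(A',B')$. Hence $c(kj)=c(f(hj')g)$, which is the colour of $hj'$.

3. *Finitely many such $k$ serve for all $c$.* For fixed $k$, the condition in step 2 involves only finitely many values of $c$. It therefore defines an open set in the compact product space of all colourings $c$. We have shown that these open sets cover the space, so finitely many of them do, say those given by $k_1,\dots,k_n$.

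Let $D=\langle k_1(B)\cup\dots\cup k_n(B)\rangle$. Any $r$-colouring of $\operatorname{Emb}(A,D)$ extends to some $c$, and then one of the $k_i\in\operatorname{Emb}(B,D)$ is as required.

(b) Let $c$ range instead over the $r$-colourings of the finite subsets of $\mathcal A$, and give a map $A\to\mathcal A$ the colour of its image. Two embeddings of $A'$ with the same image differ by an automorphism of $A'$, so they send $g(A)$ to the same set. Thus $c(feg)$ depends only on the image of $e$, and the arrow for copies supplies $h$. The rest of the proof is unchanged. ∎

If $C$ is finite, step 3 is unnecessary and $D=\langle f(C)\rangle$ works. So for locally finite $\mathcal B$, the case covered by pre-adjunctions, only steps 1 and 2 are needed.

## 3. Comparison and credit

Two choices shorten the argument. First, we colour all maps, so the induced colouring in (a) is defined without any verification. Second, we compose with $g$ and $f$ instead of conjugating by them. The structures $A$ and $B$ stay in place, and no inverse of $f$ or $g$ appears.

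| Task | In [BS] | Here |
|---|---|---|
| Moving between $\mathcal A$ and $\mathcal B$ | Replace $A,B$ by their images under $fg$. Conjugate partial maps by $f$, $g$, $f^{-1}$ and $(fg)^{-1}$. Check that the results are partial embeddings, then track restrictions and composites. | Steps 1 and 2 |
| Finding a finite witness | Define degrees in an infinite structure and compare them with degrees in its age (Lemma 2.15), using two expansions of the signature, an atomic diagram and sentences encoding colourings. | Step 3 |
| Copies, rigid case | Use the formula relating the two kinds of degree (Proposition 2.16), or a second transfer proof (§8.1). | Paragraph (b) |
| Copies, relational case | Give a separate proof through "restricted inverse images" (Definitions 5.10 and 5.13, Propositions 5.11 and 5.14). | The same paragraph |

The underlying idea of pulling a colouring back along $f$ is already in [Sc] and [BS]. The composite $fhg$ is what the map $\Phi$ of [BS, Theorem 6.4] becomes when its definition is unwound. The identity in step 2 has the form of Mašulović's pre-adjunction axiom [M]. Step 3 is the classical Tychonoff argument for colourings, as in Gottschalk [G].

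Our contribution is to show that these steps alone give all of Theorem 1, and that one condition on $\operatorname{Aut}(A')$ covers both the rigid and the relational case.

## 4. A nonconstructive step is necessary

This section is not used in the proof above. It answers the question of whether step 3, our only use of choice, could be replaced by an explicit construction. DC denotes the axiom of dependent choice.

**Proposition 3.** *Assume ZF + DC and that every subset of $2^\omega$ has the Baire property. Then Theorem 1(a) is false.*

These assumptions are consistent if ZF is [Sh]. So every proof of Theorem 1(a) for arbitrary signatures needs some choice beyond DC.

We use two standard facts, both provable in ZF + DC.

- **(F1)** A subset of $2^\omega$ that has the Baire property and is invariant under finite changes is meagre or comeagre [K, Theorem 8.47].
- **(F2)** For every comeagre $G\subseteq2^\omega$ there are $w\in2^\omega$ and a partition of $\omega$ into nonempty finite intervals $I_0,I_1,\dots$ such that $G$ contains every sequence that agrees with $w$ on infinitely many $I_n$ [Bl, Theorem 5.2].

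The example builds on the classical observation that (F1) forbids choosing one member from each complementary pair in $\mathcal P(\omega)/\mathrm{fin}$.

*Proof.* **The structure $\mathcal A$.** Let $X$ be $2^\omega$ modulo finite changes, and let $\sigma[x]=[1-x]$. This is an involution without fixed points, so $\mathcal A=(X,\sigma)$ is locally finite. Let $A=\{\mathbf0,\mathbf1\}$ consist of the classes of the two constant sequences.

In a finite $D\le\mathcal A$, mark one point of each $\sigma$-orbit. Colour $e\in\operatorname{Emb}(A,D)$ according to whether $e(\mathbf0)$ is marked. Then $e$ and $e\sigma$ always have different colours. Taking $B=A$ shows that $d_e(A,\operatorname{age}\mathcal A)\ge2$.

**The structure $\mathcal B$.** Let $M$ be the monoid of continuous injections $u:2^\omega\to2^\omega$ for which $u\cdot[x]=[u(x)]$ is a well-defined embedding of $\mathcal A$ into itself. Let $M$ also act on itself by $u\cdot m=u\circ m$.

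The universe of $\mathcal B$ is $X\sqcup M$. Its operations are $\sigma$, extended by the identity on $M$, and one unary operation $s_z$ for each $z\in X\sqcup M$:

$$s_z(m)=m\cdot z\quad(m\in M),\qquad s_z(p)=p\quad(p\in X).$$

Since $s_z(\mathrm{id})=z$, the structure $\mathcal B$ is generated by one element. Each $u\in M$ acts as an embedding of $\mathcal B$ into itself: it is injective, preserves $X$ and $M$, commutes with $\sigma$, and satisfies $u\cdot(m\cdot z)=(u\cdot m)\cdot z$.

**The semi-retraction.** Let $g$ be the inclusion of $X$. It satisfies (S1), because the new operations are trivial on $X$.

There is an explicit injection $\iota:M\to X\setminus\{\mathbf0\}$. Code a continuous map by a single real, using its values on a fixed countable dense set. Then send that real to the class of its set of initial segments, identifying $2^{<\omega}$ with $\omega$. Distinct reals give infinite, almost disjoint sets, and hence distinct nonzero classes.

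Interleaving sequences identifies $\mathcal A$ with $\mathcal A\times\mathcal A$. Under this identification, put

$$f(p)=(p,p)\quad(p\in X),\qquad f(m)=(\mathbf0,\iota(m))\quad(m\in M).$$

Then $f$ is injective, and $fg$ is an embedding, which gives (S3). No point $\sigma f(m)$ lies in the range of $f$. Therefore $f(z')=\sigma f(z)$ holds exactly when $z'=\sigma z\ne z$. Quantifier-free types in $\mathcal A$ are determined by the equations $x_i=x_j$ and $x_i=\sigma x_j$, so (S2) holds.

**The degree in $\mathcal B$.** The structure $A'$ has universe $\{\mathbf0,\mathbf1\}$. Its embeddings $e$ into $\mathcal B$ correspond to the points $e(\mathbf0)\in X$. A finite colouring of these embeddings therefore lifts to a colouring of $2^\omega$ that is invariant under finite changes. By (F1), some colour class $G$ is comeagre.

Take $w$ and $(I_n)$ from (F2), and define, modulo $2$,

$$u(x)(i)=\begin{cases}w(i)+x(n)& i\in I_{2n},\\ w(i)+x(n)+1& i\in I_{2n+1}.\end{cases}$$

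The map $u$ is continuous and injective, and it commutes with complementation. Two sequences differ in finitely many places exactly when their images do. Hence $u\in M$.

For every $x$ and $n$, the sequence $u(x)$ agrees with $w$ on $I_{2n}$ or on $I_{2n+1}$. So $u(x)\in G$ for all $x$, and $u\cdot X$ is monochromatic. Restricting the action of $u$ gives $\mathcal B\xrightarrow{e}(B)^{A'}_{r,1}$ for every $B\le\mathcal B$ and every $r$. Since $\mathcal B$ is itself finitely generated,

$$d_e(A',\operatorname{age}\mathcal B)=1<d_e(A,\operatorname{age}\mathcal A).\qquad\blacksquare$$
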